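\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{THE VOLUME TVERBERG THEOREM\\ WITH ABOUT $2d$ SETS PER PART}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any $(2d+1)(r-1)$ convex bodies of volume one in $\R^d$ can be split into $r$ parts whose convex hulls intersect in a set of volume at least $v(d,r)>0$. With $2d(r-1)$ bodies no such bound exists, so our number is optimal for $r=2$, and optimal up to a factor $1+\frac1{2d}$ for every $r$. Earlier theorems required a number of bodies quadratic in $d$. The result comes from a containment theorem: given $(2d+1)(r-1)+1$ convex bodies, there is a partition whose $r$ hulls all contain the same copy of one of the bodies, shrunk by a factor $d(d+1)r$. With $(2+\varepsilon)(d+1)r$ bodies the factor can be made independent of $r$, even if only one point of each body may be used.
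\end{abstract}

\section{Introduction}

When the theorems of combinatorial convexity are asked to control volume, the number $d+1$ tends to be replaced by $2d$. B\'ar\'any, Katchalski and Pach~\cite{BKP} discovered this for Helly's theorem. For its colorful version, Dam\'asdi, F\"oldv\'ari and Nasz\'odi~\cite{DFN} needed $3d$ colors. B\'ar\'any, Miraftab and Theocharous~\cite{BMT} reached $2d$ colors in the plane, and Ivanov~\cite{Ivanov} then did so in all dimensions.

This paper asks the same question for Tverberg's theorem~\cite{Tverberg}. Throughout, $d\ge1$ and $r\ge2$.

\begin{thm}\label{th:tverberg}
Any $(d+1)(r-1)+1$ points of $\R^d$ can be split into $r$ parts whose convex hulls have a common point.
\end{thm}

In the volume version the points become convex sets of volume at least one, and the hulls of the parts should intersect in a set of large volume. Sarkar, Xue and Sober\'on~\cite{SXS} obtained volume $d^{-d}$ from roughly $d^2r/2$ sets, by working in the space of ellipsoids. They asked for the optimal dependence on the dimension, both for volume and for diameter. See Sober\'on~\cite{Soberon} for the diameter, and Dillon~\cite{Dillon} for a colored variant. De Loera, La Haye, Rolnick and Sober\'on~\cite{DLRS} treated a transversal version, in which the hull of each set contains a unit ball and just one point is taken from each set. They used roughly $2d^2r$ sets.

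Our main result shows that the answer is linear in $d$, with leading coefficient $2$.

\begin{thm}\label{th:main}
Let $K_1,\dots,K_N\subset\R^d$ be compact convex sets of volume at least one. If $N\ge(2d+1)(r-1)$, then there is a partition $I_1,\dots,I_r$ of $[N]=\{1,\dots,N\}$ with
\[
 \vol\Big(\bigcap_{t=1}^r\conv\bigcup_{j\in I_t}K_j\Big)\ge v(d,r),
\]
where $v(d,r)>0$ depends only on $d$ and $r$. For $N=2d(r-1)$ no positive bound of this kind exists. Both assertions also hold with diameter in place of volume.
\end{thm}

In particular, the Radon number for volume, and for diameter, is exactly $2d+1$. For $r\ge3$ the two bounds on the least admissible $N$ differ by $r-2$, and we do not close this gap.

Theorem~\ref{th:main} is deduced from the following statement, which does not refer to any notion of size.

\begin{thm}\label{th:key}
Let $X_1,\dots,X_N\subset\R^d$ be non-empty compact sets and let $K_j=\conv X_j$. In each of the three cases below there are a partition $I_1,\dots,I_r$ of $[N]$, an index $\ell$, and a translate of $\rho K_\ell$ that lies in $\conv\bigcup_{j\in I_t}K_j$ for every $t\in[r]$.
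\begin{enumerate}
\item[(a)] $N\ge(2d+1)(r-1)+1$ and $\rho=\dfrac1{d(d+1)r}$.
\item[(b)] $N\ge(2d+1)(r-1)$ and $\rho=\rho(d,r)>0$ is small enough.
\item[(c)] $N\ge(2+\varepsilon)(d+1)r$ with $0<\varepsilon\le1$, and $\rho=(d+1)^{-102(d+1)/\varepsilon}$.
\end{enumerate}
In case (c) there is moreover a transversal $x_j\in X_j$, $j\in[N]$, such that the translate lies in $\conv\{x_j:j\in I_t\}$ for every $t$.
\end{thm}

So the conclusion applies at once to volume, diameter, width, inradius and all intrinsic volumes. Our volume bounds are smaller than the $d^{-d}$ of~\cite{SXS}; the gain is in the number of sets. Part (c) has a loss independent of $r$, like the theorems of~\cite{SXS} and~\cite{DLRS}. It also extends the transversal theorem of~\cite{DLRS} from balls to sets of arbitrary, unrelated shapes.

In each proof about half of the sets make the parts thick, and the other half move the parts to a common position. For the second task we combine Sarkaria's tensor trick~\cite{Sarkaria,BO} with an identity of Ivanov~\cite{Ivanov} on cones spanned by transversals. The scaling argument that splits the sets into two halves in (b) and (c) is also adapted from~\cite{Ivanov}. What we add is a subadditivity property of Ivanov's invariant, an exchange argument based on it, and, for (c), an extra coordinate that removes the dependence on $r$.

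\section{Some background}\label{sec:back}

Put $m=d+1$. For $x\in\R^d$ write $\hat x=(x,1)\in\R^m$, and call the last coordinate of a vector of $\R^m$ its \emph{height}. If $x^0,\dots,x^d$ span a simplex of largest volume among the points of a compact set $X$, and this volume is positive, then by Cramer's rule
\begin{equation}\label{eq:bary}
 \text{all barycentric coordinates of all points of $\conv X$ lie in $[-1,1]$.}
\end{equation}

Let $v_1,\dots,v_r\in\R^{r-1}$ be the vertices of a regular simplex inscribed in the unit sphere, and let $T$ be uniform on $[r]$. Then $\E v_T=0$ and $\E v_Tv_T^{\top}=I/(r-1)$. For any vectors $z_1,\dots,z_r$,
\begin{equation}\label{eq:sark}
 \sum_tz_t\otimes v_t=0\iff z_1=\dots=z_r,
 \qquad\text{and}\qquad
 \Big|\sum_tz_t\otimes v_t\Big|^2\le2\sum_t|z_t|^2 .
\end{equation}

{\bf Definition.} A \emph{color} in $\R^n$, $n\ge2$, is a random vector with mean zero, defined on a finite uniform probability space with at least two points. Different colors are taken to be independent. A \emph{transversal} of several colors is a choice of one value of each. For colors $Y_1,\dots,Y_n$ let $B$ be the matrix with columns $Y_1,\dots,Y_n$, and set
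\[
 F(Y_1,\dots,Y_n)=\E\big[\,|\det B|\;\gamma(\pos B)\,\big].
\]
Here $\gamma$ is the standard Gaussian measure and $\pos B$ is the cone spanned by the columns.

The function $F$ is symmetric, positively homogeneous in each color, and continuous in the values of the colors. It is positive as soon as one transversal is a basis. A change of variables gives, for every $\tau>0$,
\begin{equation}\label{eq:angle}
 \gamma(\pos B)\ge(2\pi)^{-n/2}\,|\det B|\int_{[0,\tau]^n}e^{-|Ba|^2/2}\,da .
\end{equation}
Any single value of a color can be moved freely while the mean is kept at zero. Hence arbitrarily small perturbations put colors in general position.

The next lemma is Ivanov's balanced conic covering lemma~\cite{Ivanov}. We include his short argument, since we shall use a variant of it.

\begin{lem}\label{lem:cone}
If $u$ lies in no subspace spanned by $n-1$ values of distinct colors, then
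\[
 \E\big[\,|\det B|\,\mathbf 1(u\in\pos B)\,\big]=F(Y_1,\dots,Y_n).
\]
\end{lem}

\begin{proof}
The left side is locally constant off the hyperplanes spanned by $n-1$ values of distinct colors. Let $u$ cross one such hyperplane at a generic point $z$. The cones that gain or lose $u$ have $z$ in the relative interior of a facet. Group them by this facet, that is, by a missing color $Y_k$ and the values of all other colors. Within a group, $\det B=\nu(Y_k)$ for a linear function $\nu$ that vanishes on the hyperplane. Up to a common factor, the group contributes $\E\,\nu(Y_k)_+$ on one side and $\E\,\nu(Y_k)_-$ on the other. These are equal because $\E Y_k=0$. So the left side is constant, and integration against $\gamma$ identifies the constant.
\end{proof}

For parts (b) and (c) we need a standard normalization and a theorem of Gurvits~\cite{Gurvits}. Both are used in the same way in~\cite{Ivanov}.

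\begin{lem}\label{lem:scale}
Let $\xi_1,\dots,\xi_N$ be random vectors in $\R^n$ with positive definite matrices $C_j=\E\xi_j\xi_j^\top$. There are $w_j>0$ and a positive definite $A$ such that the vectors $Z_j=w_jA\xi_j$ satisfy
\[
 \E|Z_j|^2=1,\qquad\sum_j\E Z_jZ_j^\top=\frac Nn\,I .
\]
Moreover, $A^{-2}$ is a linear combination of the $C_j$.
\end{lem}

\begin{proof}
The function $\sum_j\log\tr(C_jH)$ has compact sublevel sets on the positive definite matrices $H$ of determinant one. At a minimum, $\sum_jC_j/\tr(C_jH)=(N/n)H^{-1}$. Take $A=H^{1/2}$ and $w_j=\tr(C_jH)^{-1/2}$.
\end{proof}

\begin{thm}\label{th:gurvits}
If $Z_1,\dots,Z_N$ are independent random vectors in $\R^N$ with $\E|Z_j|^2=1$ and $\sum_j\E Z_jZ_j^\top=I$, then $\E\det(Z_1,\dots,Z_N)^2\ge N!/N^N\ge e^{-N}$.
\end{thm}

This is Gurvits's inequality for doubly stochastic tuples, because the expectation equals the mixed discriminant of the matrices $\E Z_jZ_j^\top$.

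\section{Two properties of $F$}\label{sec:F}

Given colors $Y_1,\dots,Y_n$ and a further color $Y$, write $F=F(Y_1,\dots,Y_n)$, and let $F(j\to Y)$ be the value obtained when $Y_j$ is replaced by $Y$. The first lemma is a colorful Carath\'eodory theorem with a bound on the coefficients. Ivanov uses a related averaging in~\cite{Ivanov} to control the positions of halfspaces.

\begin{lem}\label{lem:cara}
Let $Y_0,\dots,Y_n$ be colors in $\R^n$. Suppose that $F>0$ and $F(j\to Y_0)\le LF$ for all $j\in[n]$. Then there are a transversal $y_0,\dots,y_n$ and numbers $a_j\ge0$ with
\[
 y_0+\sum_{j=1}^na_jy_j=0,\qquad\sum_{j=1}^na_j\le nL .
\]
\end{lem}

\begin{proof}
By continuity of $F$ and compactness, we may assume that any $n$ values of distinct colors are linearly independent. If $0\in\conv\{y_0,\dots,y_n\}$, let $\lambda_j$ be the absolute determinant of the $n$ vectors other than $y_j$. Then all $\lambda_j$ are positive and $\sum_j\lambda_jy_j=0$. For all other transversals put $\lambda_0=\dots=\lambda_n=0$.

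The origin is in the hull exactly when $-y_j$ is in the cone of the other vectors. Applying Lemma~\ref{lem:cone} with $u=-y_j$ for each value $y_j$, we get $\E\lambda_0=F$ and $\E\lambda_j=F(j\to Y_0)$ for $j\ge1$. Thus $\E[nL\lambda_0-\sum_{j\ge1}\lambda_j]\ge0$. Since $\E\lambda_0>0$, some transversal has $\lambda_0>0$ and $\sum_{j\ge1}\lambda_j\le nL\lambda_0$. Take $a_j=\lambda_j/\lambda_0$.
\end{proof}

\begin{lem}\label{lem:sub}
If the colors $Y'$ and $Y''$ are defined on the same probability space, then
\[
 F(j\to Y'+Y'')\le F(j\to Y')+F(j\to Y'').
\]
\end{lem}

\begin{proof}
Let $j=1$. By continuity we may assume that all transversals $y_2,\dots,y_n$ of $Y_2,\dots,Y_n$ are linearly independent. Fix $u$ outside their spans. Consider the finitely many hyperplanes spanned by $n-1$ of the vectors $u,y_2,\dots,y_n$, over all transversals. For $y$ off these hyperplanes put
\[
 H(y)=\E\big[\,|\det(y,Y_2,\dots,Y_n)|\;\mathbf 1\big(y\in\pos(u,-Y_2,\dots,-Y_n)\big)\big].
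\]
The event here is the same as $u\in\pos(y,Y_2,\dots,Y_n)$. So Lemma~\ref{lem:cone} gives $F(1\to Y)=\E H(Y)$ for every color $Y$ whose values avoid the hyperplanes.

A transversal contributes to $H$ the linear function $\sigma\det(y,y_2,\dots,y_n)$ on the cone $\pos(u,-y_2,\dots,-y_n)$, and zero outside it, where $\sigma$ is the sign of $\det(u,y_2,\dots,y_n)$. Let $y$ cross a hyperplane at a generic point. The facets through this point are of two kinds.

At a facet $\pos(-y_2,\dots,-y_n)$ the contribution is zero on one side, and on the other side it is a positive linear function vanishing on the facet. This is a continuous convex bend.

At a facet spanned by $u$ and the vectors $-y_i$ with $i\ne k$, keep these $y_i$ fixed and let $y_k$ vary. The side on which the cone lies is determined by $\sigma$. Hence the linear functions contributed on the two sides differ by a multiple of
\[
 \E\det(y,y_2,\dots,Y_k,\dots,y_n),
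\]
which is identically zero because $\E Y_k=0$. These facets cause no change.

Therefore $H$ is convex along every generic segment. It is also positively homogeneous, so $H(y'+y'')\le H(y')+H(y'')$ for an open dense set of pairs $(y',y'')$. Perturb $Y'$ and $Y''$ so that all their pairs of values are in this set, take expectations, and pass to the limit.
\end{proof}

\section{Proof of Theorem~\ref{th:key}}\label{sec:key}

We may assume that every $K_j$ has interior points. Otherwise add to $X_j$ a small simplex at one of its points, let its size tend to zero, and pass to a subsequence on which the partition and $\ell$ are fixed and the translates and chosen points converge. Surplus sets can be put into any part. Finally, it suffices to find in all parts a set $p+\rho'(K_\ell-x)$ with $x\in K_\ell$ and $\rho'\ge\rho$.

\subsection*{Part (a)}

Let $n=m(r-1)$, so that $N=n+d(r-1)+1$. For $x\in\R^d$ let $Y(x)$ be the color $\hat x\otimes v_T$ in $\R^m\otimes\R^{r-1}=\R^n$. A \emph{configuration} gives the $N$ sets the following $N$ distinct roles:
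\begin{itemize}
\item sets $K_1,\dots,K_n$, each with a chosen point $x_j\in K_j$;
\item sets $K_{t,i}$ for $t\in[r-1]$ and $i\in[d]$, each with a chosen vector $s_{t,i}\in K_{t,i}-K_{t,i}$;
\item one leftover set $K_0$.
\end{itemize}
Choose a configuration that maximizes
\[
 \Phi=F\big(Y(x_1),\dots,Y(x_n)\big)\cdot\prod_{t=1}^{r-1}|\det(s_{t,1},\dots,s_{t,d})| .
\]
The maximum exists by compactness. It is positive: the $x_j$ can be chosen to form $r-1$ affine bases, and tensoring the $t$th of them with $v_t$ gives a transversal that is a basis.

Let $b_{t,i}>0$ be the length of the range of the $i$th coordinate on $K_0$, with respect to the basis $s_{t,1},\dots,s_{t,d}$. By Cramer's rule, replacing $s_{t,i}$ by a suitable vector of $K_0-K_0$ multiplies the $t$th determinant by $b_{t,i}$. Maximality of $\Phi$ gives, for all $j\in[n]$ and all $t,i$,
\begin{align}
 b_{t,i}&\le1,\label{eq:ex1}\\
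 F(j\to Y(q))&\le F\quad\text{for }q\in K_0,\label{eq:ex2}\\
 b_{t,i}\,F(j\to Y(q))&\le F\quad\text{for }q\in K_{t,i}.\label{eq:ex3}
\end{align}
For \eqref{eq:ex1} exchange $K_0$ with $K_{t,i}$, and for \eqref{eq:ex2} exchange $K_0$ with $K_j$. For \eqref{eq:ex3} move $K_0$ to the role of $K_{t,i}$, move $K_{t,i}$ to the role of $K_j$, and leave $K_j$ over.

Fix $q_0\in K_0$. The $i$th coordinate on $K_0-q_0$ ranges over an interval of length $b_{t,i}$ containing zero. Since $K_{t,i}$ contains a translate of $[0,s_{t,i}]$, we can choose points $q_{t,i}$ on these segments so that
\begin{equation}\label{eq:thick}
 K_0-q_0\subset\sum_{i=1}^db_{t,i}(K_{t,i}-q_{t,i})\qquad(t\in[r-1]).
\end{equation}
Put $z_t=\sum_ib_{t,i}\hat q_{t,i}$ for $t<r$, and $z_r=\hat q_0$. Define the color
\[
 Y_0=\sum_{t=1}^rz_t\otimes v_{t+T},
\]
with indices modulo $r$. It is a sum of $L=d(r-1)+1$ colors on one probability space, distributed as $b_{t,i}Y(q_{t,i})$ or $Y(q_0)$. By Lemma~\ref{lem:sub}, \eqref{eq:ex2} and \eqref{eq:ex3}, we have $F(j\to Y_0)\le LF$ for every $j$.

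Apply Lemma~\ref{lem:cara} and \eqref{eq:sark}. After a cyclic relabelling we obtain a partition $J_1,\dots,J_r$ of $[n]$, possibly with empty classes, and numbers $a_j\ge0$ with $\sum_ja_j\le nL$, such that
\[
 z_t+\sum_{j\in J_t}a_j\hat x_j=\Lambda\hat p\qquad(t\in[r])
\]
for some $\Lambda>0$ and $p\in\R^d$. Add the heights of these $r$ equations and use \eqref{eq:ex1}. This gives $r\Lambda\le(n+1)L\le mr\cdot dr$, so $\Lambda\le d(d+1)r$.

For $t<r$, let part $t$ consist of $K_{t,1},\dots,K_{t,d}$ and the sets indexed by $J_t$. Its hull contains the convex combination
\[
 \frac1\Lambda\Big(\sum_ib_{t,i}K_{t,i}+\sum_{j\in J_t}a_jx_j\Big),
\]
which contains $p+(K_0-q_0)/\Lambda$ by \eqref{eq:thick}. Part $r$ consists of $K_0$ and the sets indexed by $J_r$, and its hull contains the same set. \qed

\subsection*{Part (b)}

Now $n=m(r-1)$ and $N=n+d(r-1)$. In this proof $C$ denotes positive quantities that depend only on $d$ and $r$. In each $K_j$ fix a simplex of largest volume and the $d$ edge vectors at one of its vertices. Define independent random vectors $\xi_j$ in
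\[
 \R^N=(\R^m\otimes\R^{r-1})\oplus(\R^d\otimes\R^{r-1}).
\]
With probability $1/2$, $\xi_j=\hat x\otimes v_t$ for a uniform vertex $x$ and a uniform $t\in[r]$. Otherwise $\xi_j=s\otimes e_t$ for a uniform edge vector $s$ and a uniform $t\in[r-1]$, where the $e_t$ are the standard basis vectors.

All second-moment matrices have the form $(C'\otimes I)\oplus(C''\otimes I)$. So the map given by Lemma~\ref{lem:scale} has the form $(A'\otimes I)\oplus(A''\otimes I)$. Every value of $\xi_j$ has probability at least $1/(2mr)$, so the scaled vectors have norm at most $C$. By \eqref{eq:bary},
\begin{equation}\label{eq:bounded}
 |w_jA'\hat x|\le C\quad(x\in K_j),\qquad |w_jA''s|\le C\quad(s\in K_j-K_j).
\end{equation}

By Theorem~\ref{th:gurvits}, some outcome has absolute determinant at least $e^{-N/2}$. In this outcome exactly $n$ vectors lie in the first summand; relabel their sets as $K_1,\dots,K_n$, with chosen vertices $x_j$. Exactly $d$ vectors lie in each $\R^d\otimes e_t$; call their sets, weights and edge vectors $K_{t,i}$, $w_{t,i}$ and $s_{t,i}$. The determinant is a product of $r$ block determinants. Each is at most $C$ in absolute value, so each is at least $1/C$.

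This has two consequences. By Cramer's rule and \eqref{eq:bounded},
\begin{equation}\label{eq:dominate}
 w_j(K_j-K_j)\subset C\sum_{i=1}^dw_{t,i}\big[-\tfrac12s_{t,i},\tfrac12s_{t,i}\big]\qquad(j\in[n],\ t\in[r-1]).
\end{equation}
Also, the colors $Y_j=w_jA'\hat x_j\otimes v_T$, $j\in[n]$, have a transversal of absolute determinant at least $1/C$. It has probability $r^{-n}$, so $F\ge1/C$ by \eqref{eq:angle}.

Let $q_{t,i}\in K_{t,i}$ be the midpoint of the edge $s_{t,i}$. Put $z_t=\sum_iw_{t,i}\hat q_{t,i}$ for $t<r$, put $z_r=0$, and let $Y_0=\sum_tA'z_t\otimes v_{t+T}$. Then $|Y_0|\le C$, and Hadamard's inequality gives $F(j\to Y_0)\le C$. As in part (a), Lemma~\ref{lem:cara} yields a partition $J_1,\dots,J_r$ of $[n]$ and numbers $0\le a_j\le C$ with
\[
 z_t+\sum_{j\in J_t}a_jw_j\hat x_j=\Lambda\hat p\qquad(t\in[r]).
\]
Here $\Lambda>0$ because $z_1$ has positive height.

Since $z_r=0$, some $\ell\in J_r$ has $a_\ell w_\ell\ge\Lambda/n$. The hull of the sets indexed by $J_r$ therefore contains $p+(K_\ell-x_\ell)/n$. Moreover $w_\ell/\Lambda\ge1/C$. By \eqref{eq:dominate} with $j=\ell$, for each $t<r$ the hull of $K_{t,1},\dots,K_{t,d}$ and the sets indexed by $J_t$ contains $p+(K_\ell-x_\ell)/C$. \qed

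\subsection*{Part (c)}

Let $k=\lceil\varepsilon r/2\rceil$ and $s=r+2k-2$. Since $s+r-1<(2+\varepsilon)r$, we may assume that $N=m(s+r-1)$. Then
\begin{equation}\label{eq:Nk}
 4\le N/k\le6m/\varepsilon .
\end{equation}

{\bf Normalization.} Let $\xi_j=\hat x$, where $x\in X_j$ is a uniform vertex of a largest simplex in $X_j$. Lemma~\ref{lem:scale} in $\R^m$ gives vectors $Z_j=w_jA\xi_j$ with $|Z_j|\le\sqrt m$. By \eqref{eq:bary} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:normK}
 |w_jA\hat x|\le m\qquad(x\in K_j).
\end{equation}
Let $h$ be the linear functional with $h(A\hat x)=1$ for all $x$. Then $\sum_jw_j^2=\sum_j\E h(Z_j)^2=(N/m)|h|^2$. So we can fix $\ell$ with
\begin{equation}\label{eq:ell}
 w_\ell\ge|h|/\sqrt m .
\end{equation}

{\bf Bundles.} Define a random unit vector $U$ in $\R^s\oplus\R^{r-1}$. With probability $s/(s+r-1)$ it is a uniform standard basis vector of $\R^s$, and otherwise it is $v_T$. Then $\E UU^\top=I/(s+r-1)$. With independent copies $U_j$, the vectors $Z_j\otimes U_j\in\R^N$ satisfy the hypotheses of Theorem~\ref{th:gurvits}.

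Condition on the set of $j$ with $U_j\in\R^s$, and on $U_j$ and $Z_j$ for these $j$, in such a way that the expected squared determinant is still at least $e^{-N}$. This produces $s$ bases $B_1,\dots,B_s$ of $\R^m$, which we call \emph{bundles}. Their $ms$ vectors are values of distinct $Z_j$. The set $J$ of remaining indices has size $m(r-1)$, and
\[
 D\prod_{b=1}^s(\det B_b)^2\ge e^{-N},\qquad\text{where }D=\E\det(Z_j\otimes v_{T_j}:j\in J)^2 .
\]
By Hadamard's inequality, $D\le1$ and $\beta_b:=(\det B_b)^2/m^m\le1$. Also $D\prod_b\beta_b\ge(em)^{-N}\ge m^{-3N}$. Hence $D\ge m^{-3N}$, and fewer than $k$ bundles have $\beta_b<m^{-3N/k}$. Discard these; at least $r+k-1$ bundles remain.

Let $z_b$ be the sum of the vectors of a remaining bundle, and put $\eta=m^{-2N/k}$. By Cramer's rule and Hadamard's inequality, the coordinates of any vector $u$ in the basis $B_b$ are at most $|u|/\eta$ in absolute value. Thus
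\begin{equation}\label{eq:ball}
 z_b+u\in\pos B_b\qquad\text{whenever }|u|\le\eta .
\end{equation}

{\bf An extra coordinate.} We now work in $\R^{m+1}\otimes\R^{r-1}$, of dimension $n=(m+1)(r-1)\le N$. An index $j\in J$ gives the color $(Z_j,0)\otimes v_T$, and a bundle gives the color $(z_b,1)\otimes v_T$. The new coordinate will force all parts to put the same total weight on bundles. All values of these colors have norm at most $m^2$, so any $n$ of them satisfy
\begin{equation}\label{eq:upper}
 F\le m^{2N}.
\end{equation}

Start with the colors from $J$ and the colors of $r-1$ bundles. Their matrix $B$ is block triangular, and therefore
\[
 \E(\det B)^2=D\cdot\E\det(v_{T_1},\dots,v_{T_{r-1}})^2=D\,\frac{(r-1)!}{(r-1)^{r-1}}\ge m^{-4N}.
\]
If $B$ is nonsingular, each $v_t$ occurs in at most $m+1$ columns. With $\tau=1/((m+1)m^2)$, \eqref{eq:sark} then gives $|Ba|^2\le2r\le2n$ for $a\in[0,\tau]^n$. By \eqref{eq:angle},
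\[
 \gamma(\pos B)\ge\Big(\frac{\tau}{e\sqrt{2\pi}}\Big)^n|\det B|\ge m^{-7N}|\det B| .
\]
So the starting system has $F\ge m^{-11N}$.

Put $L=m^{13N/k}$. There are at least $k$ unused bundles; examine $k$ of them in turn. If the color of the examined bundle can replace a current color so that $F$ grows by a factor larger than $L$, make this replacement and discard the old color. This cannot happen $k$ times, by \eqref{eq:upper}. So we reach $n$ colors with $F>0$ and an unused bundle whose color $Y_0$ satisfies $F(j\to Y_0)\le LF$ for all $j$.

{\bf The partition.} Apply Lemma~\ref{lem:cara}. The resulting transversal assigns each of the $n+1$ colors to a part $t$, and selects a point of $X_j$ for each color coming from $J$. The points of a bundle are already fixed, and they all go to the part of its color. Treat the unused sets arbitrarily. This defines a partition and a transversal $x_j\in X_j$.

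By \eqref{eq:sark}, the weighted sums of the $r$ parts all equal the same vector $(P,\delta)\in\R^m\oplus\R$. Here $\delta$ is the total coefficient of the bundles in each part. We have $\delta\ge1$, since $Y_0$ has coefficient $1$, and
\[
 |P|\le\frac{m^2(1+nL)}r\le m^2(m+1)L .
\]
By \eqref{eq:ball}, for every $t$ the cone $\pos\{A\hat x_j:j\in I_t\}$ contains the ball of radius $\eta$ around $P$. In particular $h(P)>0$, and $P=h(P)A\hat p$ for some $p\in\R^d$.

Fix $x'\in K_\ell$. By \eqref{eq:normK}, each of these cones contains $P+\frac\eta{2m}w_\ell A(\hat x-\hat x')$ for all $x\in K_\ell$. Dividing by $h(P)$, we see that $\conv\{x_j:j\in I_t\}$ contains $p+\rho'(K_\ell-x')$, where
\[
 \rho'=\frac{\eta\,w_\ell}{2m\,h(P)}\ge\frac{\eta}{2m^{3/2}|P|}\ge\frac{m^{-15N/k}}{2m^{7/2}(m+1)}\ge m^{-17N/k}\ge m^{-102m/\varepsilon}
\]
by \eqref{eq:ell} and \eqref{eq:Nk}. \qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

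If $N\ge(2d+1)(r-1)$, then by Theorem~\ref{th:key}(b) the intersection contains a translate of $\rho(d,r)K_\ell$. Its volume is at least $\rho(d,r)^d$. If instead all $K_j$ have diameter at least one, its diameter is at least $\rho(d,r)$.

For the lower bound let $0<\delta\le1/2$ and $R=(2\delta)^{1-d}$. Consider the $2d$ boxes
\[
 Q_i^{\pm}=\{x\in\R^d:\ 0\le\pm x_i\le R,\ \ |x_j|\le\delta\text{ for }j\ne i\},\qquad i\in[d].
\]
Each has volume one and diameter at least one. Take $r-1$ copies of each box. In any partition into $r$ parts, for every $i$ and every sign some part has no copy of $Q_i^\pm$. The hull of that part lies in the halfspace $\pm x_i\le\delta$. So the intersection of the $r$ hulls lies in $[-\delta,\delta]^d$, whose volume and diameter tend to zero with $\delta$. \qed

\medskip
The other two parts of Theorem~\ref{th:key} give explicit constants. With $(2d+1)(r-1)+1$ sets the intersection can be made to have volume at least $(d(d+1)r)^{-d}$. With $(2+\varepsilon)(d+1)r$ sets it can be made to have volume at least $(d+1)^{-102d(d+1)/\varepsilon}$, whatever $r$ is. We do not know whether $2d(r-1)+1$ sets suffice for $r\ge3$, nor whether the ratio in Theorem~\ref{th:key}(c) can be made polynomial in $d$.

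\begin{thebibliography}{99}

\bibitem{BKP} I.~B\'ar\'any, M.~Katchalski and J.~Pach, Quantitative Helly-type theorems, \emph{Proc. Amer. Math. Soc.} 86 (1982), 109--114.

\bibitem{BMT} I.~B\'ar\'any, B.~Miraftab and L.~Theocharous, The volume Helly theorem in the plane, colorful version, arXiv:2608.08367 (2026).

\bibitem{BO} I.~B\'ar\'any and S.~Onn, Colourful linear programming and its relatives, \emph{Math. Oper. Res.} 22 (1997), 550--567.

\bibitem{DFN} G.~Dam\'asdi, V.~F\"oldv\'ari and M.~Nasz\'odi, Colorful Helly-type theorems for the volume of intersections of convex bodies, \emph{J. Combin. Theory Ser. A} 178 (2021), 105361.

\bibitem{DLRS} J.~A. De Loera, R.~N. La Haye, D.~Rolnick and P.~Sober\'on, Quantitative combinatorial geometry for continuous parameters, \emph{Discrete Comput. Geom.} 57 (2017), 318--334.

\bibitem{Dillon} T.~Dillon, Quantitative selection theorems, arXiv:2508.16965 (2025).

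\bibitem{Gurvits} L.~Gurvits, The van der Waerden conjecture for mixed discriminants, \emph{Adv. Math.} 200 (2006), 435--454.

\bibitem{Ivanov} G.~Ivanov, A colorful quantitative Helly theorem for volume, arXiv:2609.25671 (2026).

\bibitem{SXS} S.~Sarkar, A.~Xue and P.~Sober\'on, Quantitative combinatorial geometry for concave functions, \emph{J. Combin. Theory Ser. A} 182 (2021), 105465.

\bibitem{Sarkaria} K.~S. Sarkaria, Tverberg's theorem via number fields, \emph{Israel J. Math.} 79 (1992), 317--320.

\bibitem{Soberon} P.~Sober\'on, Helly-type theorems for the diameter, \emph{Bull. Lond. Math. Soc.} 48 (2016), 577--588.

\bibitem{Tverberg} H.~Tverberg, A generalization of Radon's theorem, \emph{J. London Math. Soc.} 41 (1966), 123--128.

\end{thebibliography}

\end{document}
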